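\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sli}{{\mathfrak{sl}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title{Counting real conjugacy classes of 2-groups by an integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


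\begin{abstract}
Jaikin-Zapirain and Tent proved that 25 is the least odd number which occurs as the number of real conjugacy classes of infinitely many finite 2-groups. We give a short proof of this result. It is based on averaging $|\det(1+\Ad g)|_2^{-1}$ over a pro-2 group, and it uses neither Kneser's classification nor the Sylow theory of $p$-adic algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

A conjugacy class of a group is called {\bf real} when it is closed under inversion. For a finite group $G$ we write $r(G)$ for the number of real classes. Inversion pairs off the remaining classes, so $r(G)$ has the same parity as the total number of classes.

Among finite 2-groups, odd values of $r(G)$ seem to be rare. By work of M. Isaacs, G. Navarro and J. Sangroniz \cite{INS}, the value 5 is taken by just three groups. J. Sangroniz and J. Tent \cite{ST} showed that the value 7 forces $|G|\le 128$, and Sangroniz conjectured that each odd value is taken only finitely often. A. Jaikin-Zapirain and J. Tent \cite{JT} found the exact point at which this fails.

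\begin{TheoremA}
For each odd $r\le 23$, the finite 2-groups $G$ with $r(G)=r$ fall into finitely many isomorphism classes.
\end{TheoremA}

\begin{TheoremB}
The finite 2-groups $G$ with $r(G)=25$ fall into infinitely many isomorphism classes.
\end{TheoremB}

The aim of this paper is to give simpler proofs of both theorems.

The argument in \cite{JT} starts from an infinite pro-2 group with $r$ real irreducible characters. Its main step is a descent to centralizers of involutions, which shows that a minimal example is a Sylow pro-2 subgroup of the automorphism group of a semisimple Lie $\Q_2$-algebra. Kneser's classification \cite{Kn} identifies this algebra as $\sli_1(D)$ for a division algebra $D$. The authors then determine $\Aut_{\Q_2}(\sli_1(D))$, and they count real classes by commutator calculations in $\PGL_1(D)$.

We start from the same pro-2 group $P$, but none of the later steps is needed. Instead we consider the integral
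$$\int_P |\det(1+\Ad g)|_2^{-1}\,dg .$$
By the orbit-counting lemma, it is a lower bound for the number of real irreducible characters of $P$. One reduces at once to the case where the Lie algebra of $P$ is abelian or simple. If it is abelian or of type $A_1$ over its centroid, the number of real characters is even; in type $A_1$ this is because every non-trivial rotation of a 3-dimensional space has an axis. In all other cases the eigenvalues of $\Ad g$ show that the integral is at least 24. This proves Theorem A. For the group used in \cite{JT} to prove Theorem B, the integral is equal to the number of real characters, and its value is
$$\tfrac78\cdot 16+\tfrac7{64}\cdot 64+\tfrac1{64}\cdot 256=25 .$$

Several ideas are taken from earlier work. The passage to a pro-2 group, the role of the eigenvalue $-1$, the count of classes along a finite normal subgroup, the use of a larger group to detect parity, and the example itself all come from \cite{JT}. Lemma \ref{bounded} is due to \cite{ST} and \cite{JT}; we include a short proof. Counting orbits of $p$-adic linear groups through average sizes of kernels, including the case of constant rank, was studied systematically by T. Rossmann \cite{Ro}.

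No result of \cite{JT} or \cite{ST} is assumed. Apart from elementary character theory, we use the basic theory of uniform groups, of semisimple Lie algebras (with the forms of types $A_1$ and $A_2$), of quadratic forms (with Zassenhaus' formula for the spinor norm) and of central simple algebras over local fields.

\section{Preliminaries on finite groups}

This section contains the counting formula on which the paper rests, and a first application of it to finite 2-groups.

For a profinite group $P$, let $r(P)\le\infty$ be the number of real-valued continuous irreducible characters of $P$. By Brauer's permutation lemma \cite[Theorem 6.32]{I}, this agrees with the previous definition when $P$ is finite. Clearly $r(P)$ does not increase on passing to a quotient. All integrals are taken with respect to the Haar measure of total mass 1.

Let a profinite group $H$ act continuously on a finite abelian group $A$, written additively. We denote by $k_H(A)$ the number of orbits, and by $r_H(A)$ the number of {\bf real} orbits, that is, orbits $O$ with $O=-O$.

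\begin{Lemma}\label{count}
We have $k_H(A)\equiv r_H(A)\pmod 2$, and
$$k_H(A)=\int_H|\ker(g-1)|\,dg,\qquad r_H(A)=\int_H|\ker(g+1)|\,dg .$$
\end{Lemma}

\begin{proof}
The orbits which are not real come in pairs. Let $a$ lie in an orbit $O$. The set of $g$ with $ga=a$ has measure $1/|O|$. The set of $g$ with $ga=-a$ has measure $1/|O|$ if $O$ is real, and is empty otherwise. Now sum over $a\in A$.
\end{proof}

\begin{Lemma}\label{bounded}
Let $G$ be a finite 2-group with $r(G)\le r$.
\begin{enumerate}
\item Each normal subgroup of $G$ can be generated by fewer than $r$ elements.
\item There is $c$, depending only on $r$, such that $|G:\ker\chi|\le 2^c$ for every real irreducible character $\chi$ of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $M\unlhd G$ and $|M:\Phi(M)|=2^d$. Since the chief factors of $G$ have order 2, the elementary abelian group $M/\Phi(M)$ contains at least $d+1$ classes of $G/\Phi(M)$. They are all real, so $d<r$.

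(2) We may assume that $\chi$ is faithful. Let $A$ be a maximal abelian normal subgroup of $G$, and let $2^e$ be its exponent. The irreducible constituents of $\chi_A$ form a single $G$-orbit in the dual group $\hat A$. This orbit is real because $\chi$ is real, and its members have order $2^e$ because $\chi$ is faithful. Taking powers, we obtain $e+1$ real orbits in $\hat A$. An endomorphism of $A$ and its dual have kernels of the same order, so Lemma \ref{count} gives
$$e+1\le r_G(\hat A)=r_G(A)\le r .$$
Together with (1), this yields $|A|\le 2^{r^2}$. Finally $C_G(A)=A$, whence $|G|\le|A|\,|\Aut(A)|$.
\end{proof}

\section{Real characters of pro-2 groups of finite rank}

In this section we relate $r(P)$ to the adjoint representation of $P$. We write $|\cdot|_2$ for the absolute value on $\overline{\Q}_2$ with $|2|_2=1/2$.

Let $V$ be a finite-dimensional $\Q_2$-space. A pro-2 subgroup $H$ of $\GL(V)$ will be called {\bf admissible} if none of its elements has $-1$ as an eigenvalue. In this case we put
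$$f(g)=|\det(1+g)|_2^{-1},\qquad \rho(H)=\int_H f(g)\,dg .$$
The function $f$ is continuous on $H$, hence bounded. Taking powers, we see that no element of $H$ has an eigenvalue of order $2^j>1$. In particular, $H$ is torsion-free.

\begin{Lemma}\label{rho}
Let $H\le\GL(V)$ be admissible, and let $\Lambda$ be any $H$-invariant lattice in $V$. For all large $n$,
$$\rho(H)=r_H(\Lambda/2^n\Lambda)\equiv k_H(\Lambda/2^n\Lambda)\pmod 2 .$$
\end{Lemma}

\begin{proof}
The group $\Lambda/(1+g)\Lambda$ has order $f(g)$. If $2^n\ge\max_H f$, then it is the cokernel of $1+g$ on $\Lambda/2^n\Lambda$, so the kernel has order $f(g)$ as well. Apply Lemma \ref{count}.
\end{proof}

We recall the following facts from \cite[Chapters 3, 4, 7 and 9]{DDMS}. A pro-2 group $P$ whose open normal subgroups have a bounded number of generators contains an open normal uniform subgroup $N$. The set $N$ is a Lie $\Z_2$-lattice $\Lambda$, in which powers become multiples, and conjugation defines a representation $\Ad$ of $P$ by automorphisms of $\LL=\Lambda\otimes\Q_2$. For $u\in N$ we have $\Ad u=\exp(\ad u)$. The subgroups $N_n=N^{2^n}=2^n\Lambda$ are uniform and form a base of neighbourhoods of 1, and their multiplicative and additive cosets in $N$ coincide. Hence
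\begin{equation}\label{bij}
N/N_n=\Lambda/2^n\Lambda\quad\text{as $P$-sets, and inversion corresponds to $-1$.}
\end{equation}
Finally, if $I$ is an ideal of $\LL$, then $M=\Lambda\cap I$ is a closed normal subgroup of $N$, and $N/M$ is uniform with Lie lattice $\Lambda/M$.

\begin{Proposition}\label{formula}
Let $P$ be a pro-2 group with an open normal uniform subgroup $N$. Put $H=\Ad(P)$ and $C=\ker\Ad=C_P(N)$.
\begin{enumerate}
\item If $r(P)$ is finite, then $H$ is admissible and $\rho(H)\le r(P)$.
\item If $H$ is admissible and $C=1$, then $r(P/N_n)=\rho(H)$ for all large $n$.
\item If $H$ is admissible and $C\cap N=1$, then for all large $n$
$$r(P/N_n)\equiv\sum_x\rho(\Ad C_P(x))\pmod 2,$$
where $x$ runs over representatives of the $P$-classes in the finite group $C$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (\ref{bij}), $r_H(\Lambda/2^n\Lambda)$ is the number of real classes of $P/N_n$ contained in $N/N_n$, so it is at most $r(P)$. Suppose that $gv=-v$ for some $g\in H$ and $v\in\Lambda\setminus2\Lambda$. Then $v,2v,\dots,2^nv$ lie in $n+1$ different real orbits on $\Lambda/2^n\Lambda$. This is impossible for large $n$ if $r(P)$ is finite. Thus (1) follows from Lemma \ref{rho}.

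Now let $H$ be admissible, and suppose that $x^g=x^{-1}$ with $x,g\in P$. Some power of $x$ lies in $N$. It is negated by $\Ad g$, so it is trivial. Since $H$ is torsion-free, we get $x\in C$. Therefore the decreasing compact sets
$$\{(x,g)\in(P\setminus CN)\times P:\ x^gx\in N_n\}$$
have empty intersection, and so they are empty for large $n$. In other words, for large $n$ every real class of $P/N_n$ lies in $CN/N_n$. If $C=1$, this and Lemma \ref{rho} give (2).

If $C\cap N=1$, then $CN/N_n=C\times N/N_n$. The number $r(P/N_n)$ has the same parity as the number of $P$-orbits on this set, which is $\sum_x k_{C_P(x)}(\Lambda/2^n\Lambda)$. Now (3) follows from Lemma \ref{rho}.
\end{proof}

\section{Admissible groups of automorphisms of simple Lie algebras}

Here we study $\rho(H)$ for admissible subgroups $H$ of $\Aut(\LL)$, where $\LL$ is a simple Lie $\Q_2$-algebra. One type is left for the next section.

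Let $\LL$ be semisimple and put $\overline\LL=\LL\otimes\overline\Q_2$. The {\bf rank} and the {\bf type} of $\LL$ are those of the root system of $\overline\LL$. The {\bf centroid} $K$ of $\LL$ consists of the linear maps which commute with $\ad\LL$; it contains the projections onto the simple ideals. If $\LL$ is simple, then $K$ is a finite extension of $\Q_2$, and $\overline\LL$ is a sum of $[K:\Q_2]$ isomorphic simple ideals. An automorphism of $\overline\LL$ is {\bf inner} if it is a product of maps $\exp(\ad Y)$ with $\ad Y$ nilpotent. We refer to \cite[Chapters IX and X]{Ja} for these notions.

\begin{Lemma}\label{inner}
Let $\LL$ be semisimple, let $H\le\Aut(\LL)$ be admissible and let $g\in H$. The semisimple part $s$ of $g$ fixes a Cartan subalgebra of $\LL$ pointwise. Moreover $g$ is inner on $\overline\LL$, and so it commutes with the centroid.
\end{Lemma}

\begin{proof}
If $m$ is a large power of 2, then $g^m$ is close to 1 and its logarithm is a derivation. Hence $g^m=\exp(\ad X)$ with $X\in\LL$, and $s^m=\exp(\ad X_s)$, where $X_s$ is the semisimple part of $X$. Thus $s^m$ fixes a Cartan subalgebra of $\LL$ containing $X_s$ pointwise. So does $s$, because it has no eigenvalue of order $2^j>1$. An automorphism of $\overline\LL$ which fixes a Cartan subalgebra pointwise is inner, and so is every unipotent automorphism. Hence $g$ is inner.
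\end{proof}

\begin{Proposition}\label{even}
Let $\LL$ be simple of dimension 3 over its centroid $K$, and let $H$ be an open admissible subgroup of $\Aut(\LL)$. Then $\rho(H)$ is even.
\end{Proposition}

\begin{proof}
Let $\kappa$ be the Killing form of $\LL$ over $K$, and put $q(v)=\kappa(v,v)$. By Lemma \ref{inner}, $H$ is an open subgroup of $\Aut_K(\LL)=\SO(\LL,q)$. Choose an $H$-invariant lattice $\Lambda$ over the ring of integers of $K$, and let $Q$ be its stabilizer in $\SO(\LL,q)$. Then $Q$ is compact, so $|Q:H|$ is finite.

We first show that $|Q:H|$ is even. Take $v\in\Lambda$ with $|q(v)|_2$ maximal. Since $2\kappa(v,w)=q(v+w)-q(v)-q(w)$, the reflection
$$\tau(w)=w-\frac{2\kappa(v,w)}{q(v)}\,v$$
preserves $\Lambda$. So $-\tau$ is an involution in $Q$. As $H$ is torsion-free, this involution has no fixed point on $Q/H$.

Each $x\in Q\setminus H$ is a non-trivial rotation. It is therefore a product of two distinct reflections, and its fixed space is a line over $K$. Putting $d=[K:\Q_2]$, we get
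$$\Lambda/(x-1)\Lambda\cong\Z_2^d\oplus T_x$$
with $T_x$ finite. Here $|T_x|^{-1}$ is the largest absolute value of a $2d\times2d$ minor of $x-1$ in a $\Z_2$-basis of $\Lambda$. Hence $|T_x|$ is a continuous, and so bounded, function on the compact set $Q\setminus H$. For large $n$ it follows that every $x\in Q\setminus H$ has exactly $2^{nd}|T_x|$ fixed points on $\Lambda/2^n\Lambda$. By Lemma \ref{count},
$$|Q:H|\,k_Q(\Lambda/2^n\Lambda)-k_H(\Lambda/2^n\Lambda)=2^{nd}\,|Q:H|\int_{Q\setminus H}|T_x|\,dx .$$
The right side is an integer for all large $n$, and it is multiplied by $2^d$ when $n$ increases by 1. So it is eventually even. Then $k_H(\Lambda/2^n\Lambda)$ is even, and Lemma \ref{rho} finishes the proof.
\end{proof}

We shall use a formula of Zassenhaus \cite{Za}. Let $V$ be a non-degenerate quadratic space over a field $F$ of characteristic not 2. The spinor norm is a homomorphism from $\SO(V)$ to $F^*/(F^*)^2$. Every isometry $g$ with $\det(1+g)\ne0$ lies in $\SO(V)$, and its spinor norm is the class of $\det\frac{1+g}2$.

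\begin{Proposition}\label{large}
Let $\LL$ be simple of dimension greater than 3 over its centroid, and not of type $A_2$. If $H\le\Aut(\LL)$ is admissible, then $\rho(H)\ge24$.
\end{Proposition}

\begin{proof}
Let $\ell$ be the rank of $\LL$. Either $\ell\ge3$, or $\LL$ has type $B_2$ or $G_2$.

Let $g\in H$, and let $R$ be the root system of a Cartan subalgebra given by Lemma \ref{inner}. The semisimple part of $g$ acts on the root space of $\alpha\in R$ by a scalar $\lambda_\alpha$. The map $\alpha\mapsto\lambda_\alpha$ is Galois-equivariant, and it extends to a character of the root lattice. Since $g^{2^j}\to1$, each $\lambda_\alpha$ is congruent to 1 modulo the maximal ideal, so $|1+\lambda_\alpha|_2<1$. For a non-empty Galois-invariant set $S\subseteq R$ we conclude that
$$p_S=\prod_{\alpha\in S}(1+\lambda_\alpha)\in2\Z_2 .$$
Also $\det(1+g)=2^\ell p_R$.

Suppose that $\ell\ge3$. We have just seen that $f\ge2^{\ell+1}$ on $H$. Apply Zassenhaus' formula to the Killing form of $\LL$ over $\Q_2$. It shows that the elements $g\in H$ for which $\det\frac{1+g}2$ has even valuation form a subgroup of index at most 2. On this subgroup the valuation of $\det(1+g)$ is congruent to $\dim\LL\equiv\ell\pmod 2$, so $f\ge2^{\ell+2}$ there. Hence
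$$\rho(H)\ge\tfrac12\,(2^{\ell+1}+2^{\ell+2})=3\cdot2^\ell\ge24 .$$

Suppose now that the type is $B_2$ or $G_2$. The set $S$ of long roots and the set $S'$ of short roots are Galois-invariant. In type $B_2$ we have $S=\{\pm\alpha\pm\beta\}$ and $S'=\{\pm\alpha,\pm\beta\}$. In type $G_2$ we have $S=\{\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$. Expanding the product gives
$$p_S=\Big(\sum_{\gamma\in S'}\lambda_\gamma\Big)^2\qquad\text{and}\qquad p_S=\Big(2+\sum_{\gamma\in S}\lambda_\gamma\Big)^2,$$
respectively. In both cases $p_S$ is a square in $\Q_2$, so $p_S\in4\Z_2$. Thus $\det(1+g)=4p_Sp_{S'}\in32\Z_2$, and $\rho(H)\ge32$.
\end{proof}

\section{Algebras of type $A_2$ and the proof of Theorem B}

In the remaining type we compute with $3\times3$ matrices. The same computation will give the number 25.

Let $\LL$ have type $A_2$. The description of the forms of $\sli_3$, valid over any field of characteristic 0 (see \cite[Chapter X]{Ja}), gives a field $K$ and a central simple $K$-algebra $A$ of degree 3 such that one of the following holds.
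\begin{enumerate}
\item[(I)] $K=\Q_2$, and $\LL$ is the algebra $\sli_1(A)$ of elements of reduced trace 0.
\item[(II)] $K/\Q_2$ is quadratic, $A$ has an involution $*$ which induces the non-trivial automorphism $z\mapsto\bar z$ of $K$, and $\LL=\{y\in\sli_1(A):y^*=-y\}$.
\end{enumerate}
In case (II) we have $A=\Mat_3(K)$. Indeed, $*$ identifies $A^{op}$ with the Galois conjugate of $A$, so the Hasse invariant of $A$ is killed by 2 as well as by 3.

Let $\OO_K$ be the ring of integers of $K$, $\pi$ a uniformizer and $\F$ the residue field. If $A$ is a division algebra, let $\OO$ be its valuation ring and $J$ the maximal ideal of $\OO$ (see \cite[Section 1.4]{PR}). If $A=\Mat_3(K)$, let $\OO$ and $J$ consist of the matrices over $\OO_K$ which are, respectively, upper triangular and strictly upper triangular modulo $\pi$. In both cases
$$J^3=\pi\OO,\qquad |J^i:J^{i+1}|=|\F|^3 .$$
Every pro-2 subgroup of $A^*$ is conjugate to a subgroup of $1+J$. For a division algebra this holds because $|\OO^*:1+J|$ is odd. For $\Mat_3(K)$ it holds because the subgroup fixes a lattice and acts unipotently on its reduction.

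We write $t$ for the reduced trace and $\Nrd$ for the reduced norm. The eigenvalues of an element of $A$ are the roots of its reduced characteristic polynomial. If $x\in J^i$ with $i\ge1$, then $x^3\in\pi^i\OO$, so the eigenvalues of $x$ have absolute value at most $|\pi|_2^{i/3}$. In particular $t(x)\in\pi\OO_K$ and $\Nrd(x)\in\pi^i\OO_K$.

Let $g\in\SL_1(A)$ have eigenvalues $\mu_1,\mu_2,\mu_3$, and put
$$\delta(g)=\prod_{i<j}(\mu_i+\mu_j)=\Nrd\big(t(g)-g\big)=t(g)\,t(g^{-1})-1 .$$
Conjugation by $g$ on $\sli_1(A)$ has the eigenvalues $1$, $1$ and $\mu_i/\mu_j$ ($i\ne j$). Hence
\begin{equation}\label{delta}
\det(1+\Ad g)=4\,\delta(g)^2 .
\end{equation}
For $g=1+x$ we also have
\begin{equation}\label{tg}
t(g)-g=2+t(x)-x .
\end{equation}

\begin{Proposition}\label{A2}
If $\LL$ has type $A_2$ and $H\le\Aut(\LL)$ is admissible, then $\rho(H)\ge25$.
\end{Proposition}

\begin{proof}
By Lemma \ref{inner}, each element of $H$ extends to an automorphism of the algebra $A\otimes_K\overline\Q_2$. This automorphism preserves $A=K+K\LL$, so $H\le A^*/K^*$ by the Skolem--Noether theorem. Every element of $H$ is a cube, so its reduced norm in $K^*/(K^*)^3$ is trivial. The preimage of $H$ in $\SL_1(A)$ is therefore a central extension of $H$ by a group of order 1 or 3. We identify $H$ with the Sylow pro-2 subgroup of this preimage.

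In case (II), each $g\in H$ normalizes $\LL$, so $g^*g$ is a scalar of reduced norm 1, that is, a cube root of unity. Both $g$ and $g^*$ generate pro-2 groups, so $g^*g=1$. Thus $t(g^{-1})=\overline{t(g)}$.

Conjugation in $A^*$ changes neither this relation nor $\delta$, so we may assume that $H\le1+J$. Put $H_i=H\cap(1+J^i)$. In both cases $\delta(g)\in2\Z_2$, and so $f\ge16$ on $H$ by (\ref{delta}).

{\it Case} (I). Let $g=1+x\in H_i$ with $i\le3$. By (\ref{tg}) we have $t(g)-g\in J^i$, whence $\delta(g)\in2^i\Z_2$. So $f\ge64$ on $H_2$ and $f\ge256$ on $H_3$. Since $|H_i:H_{i+1}|\le8$,
$$\rho(H)\ge16+\frac{64-16}{8}+\frac{256-64}{64}=25 .$$

{\it Case} (II). It suffices to find a subgroup of index at most 4 on which $\delta\equiv0\pmod4$, since then $\rho(H)\ge16+(64-16)/4=28$. Write $g=1+x$ with $x=(x_{ij})\in J$, and put $t=t(g)=3+t(x)$. The map
$$\varphi(g)=(x_{12},\,x_{23},\,x_{31}/\pi)\bmod\pi$$
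is a homomorphism from $H$ to $\F^3$ with kernel $H_2$. Computing $\det x$ from the eigenvalues of $g$ and from the entries of $x$, we get
\begin{equation}\label{detx}
t-\bar t=\det x\equiv x_{12}x_{23}x_{31}\pmod{\pi^2}.
\end{equation}
Moreover $\delta(g)=t\bar t-1=(t-1)(\bar t-1)+2(\bar t-1)+(t-\bar t)$, so
\begin{equation}\label{mod4}
\delta(g)\equiv t-\bar t\pmod4\qquad\text{whenever } t\in1+2\OO_K .
\end{equation}

Suppose that $K/\Q_2$ is unramified. Then $|\F|=4$, we may take $\pi=2$, and $t\in1+2\OO_K$ for all $g$. By (\ref{detx}) and (\ref{mod4}), the kernel of the first coordinate of $\varphi$ is a subgroup as required.

Suppose that $K/\Q_2$ is ramified. Then $|\F|=2$ and $\pi^2\OO_K=2\OO_K$. Since $\OO_K=\Z_2[\pi]$ and $\pi+\bar\pi\in2\Z_2$, we have $z-\bar z\in2\OO_K$ for every $z\in\OO_K$. So (\ref{detx}) shows that $(1,1,1)$ is not in the image of $\varphi$, and $|H:H_2|\le4$. Let $g\in H_2$. The eigenvalues of $x$ have absolute value at most $|\pi|_2^{2/3}$, and expanding $\det(1+x)=1$ gives $|t(x)|_2\le|\pi|_2^{4/3}$. Hence $t(x)\in2\OO_K$, that is, $t=1+2z$ with $z\in\OO_K$. By (\ref{mod4}), $\delta(g)\equiv2(z-\bar z)\equiv0\pmod4$.
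\end{proof}

For a division algebra, the estimates in case (I) can be made exact. Theorem B is a consequence of the next result.

\begin{Theorem}\label{example}
Let $A$ be a central division algebra of degree 3 over $\Q_2$. Put $P=\SL_1(A)\cap(1+J)$ and $N=P\cap(1+4\OO)$. Then $r(P/N_n)=25$ for all large $n$.
\end{Theorem}

\begin{proof}
The group $P$ is an infinite pro-2 group, and $N=\exp(\sli_1(A)\cap4\OO)$ is an open normal uniform subgroup. The adjoint action is conjugation on $\sli_1(A)$. It is faithful, since $\Q_2$ contains no non-trivial cube root of unity.

Put $P_i=P\cap(1+J^i)$. Cubing is bijective on $1+2\Z_2$, so $1+J=P\times(1+2\Z_2)$. As $1+2\Z_2\le1+J^3$, we obtain $|P_1:P_2|=|P_2:P_3|=8$.

Let $g=1+x\in P$. If $g\in P_i\setminus P_{i+1}$ with $i=1$ or $2$, then $t(g)-g\in J^i\setminus J^{i+1}$ by (\ref{tg}). So $\delta(g)$ has valuation exactly $i$. If $g\in P_3$, write $x=2y$ with $y\in\OO$. Then $t(g)-g=2u$, where $u=1+t(y)-y$. The trace $t(u)=3+2t(y)$ is odd, so $u\notin J$. Hence $u$ is a unit, and $\delta(g)$ has valuation exactly 3.

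By (\ref{delta}), $\Ad(P)$ is admissible, and $f$ takes the values 16, 64 and 256 on $P_1\setminus P_2$, $P_2\setminus P_3$ and $P_3$. Proposition \ref{formula}(2) now gives, for large $n$,
\[
r(P/N_n)=\tfrac78\cdot16+\tfrac7{64}\cdot64+\tfrac1{64}\cdot256=14+7+4=25. \qedhere
\]
\end{proof}

\section{Proof of Theorem A}

Theorem A follows from the two results of this section. The first is the reduction to pro-2 groups used in \cite{JT}.

\begin{Theorem}\label{limit}
If infinitely many pairwise non-isomorphic finite 2-groups $G$ satisfy $r(G)=r$, then some infinite pro-2 group $P$ satisfies $r(P)=r$.
\end{Theorem}

\begin{proof}
Put $\Phi_0(G)=G$ and $\Phi_{i+1}(G)=\Phi(\Phi_i(G))$. For the groups $G$ in question, Lemma \ref{bounded}(1) gives $|G:\Phi_i(G)|\le2^{ri}$. So we can choose infinite families $\mathcal F_1\supseteq\mathcal F_2\supseteq\cdots$ of these groups such that $G/\Phi_i(G)$ is isomorphic to a fixed group $G_i$ for all $G\in\mathcal F_i$. Then $G_{i+1}$ maps onto $G_i$. Some $G\in\mathcal F_i$ has $\Phi_i(G)\ne1$, so $|G_i|\ge2^i$.

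By Lemma \ref{bounded}(2), $\Phi_c(G)$ lies in the kernel of every real irreducible character of $G$. Hence $r(G_i)=r$ for $i\ge c$, and we may take $P=\varprojlim G_i$.
\end{proof}

\begin{Theorem}\label{main}
Let $P$ be an infinite pro-2 group with $r(P)\le23$. Then $r(P)$ is even.
\end{Theorem}

\begin{proof}
By Lemma \ref{bounded}(1), applied to the finite quotients of $P$, every open normal subgroup of $P$ is generated by fewer than 23 elements. So $P$ has an open normal uniform subgroup $N$. We choose it inside the kernel of every real irreducible character of $P$. Then $r(P)=r(P/M)$ for every closed normal subgroup $M$ of $P$ contained in $N$.

Let $\Lambda$ and $\LL\ne0$ be the Lie lattice and the Lie algebra of $N$, and let $I$ be maximal among the proper $P$-invariant ideals of $\LL$. Replacing $P$ by $P/(\Lambda\cap I)$, we may assume that $I=0$. The solvable radical and the derived algebra of $\LL$ are $P$-invariant, so $\LL$ is abelian or semisimple. By Proposition \ref{formula}(1), $H=\Ad(P)$ is admissible and $\rho(H)\le23$.

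Suppose that $\LL$ is abelian. Then $\Ad(N)=1$, so the torsion-free group $H$ is finite, and hence trivial. Thus $N$ is central, and only finitely many elements of $P$ are commutators. Choose $n$ such that $N_n$ contains no non-trivial commutator, and take $z\in N_n\setminus N_{n+1}$. The image of $z$ in $P/N_{n+1}$ is a central involution which is not a commutator. Multiplication by it pairs off the conjugacy classes of $P/N_{n+1}$, so $r(P)=r(P/N_{n+1})$ is even.

Suppose that $\LL$ is semisimple. By Lemma \ref{inner}, $H$ preserves each simple ideal, so $\LL$ is simple. Since $\rho(H)\le23$, Propositions \ref{large} and \ref{A2} show that $\LL$ has dimension 3 over its centroid. The map $\ad$ is an isomorphism from $\LL$ onto its algebra of derivations. Hence $\Ad$ is injective on $N$, and $\Ad(N)=\exp(\ad\Lambda)$ is open in $\Aut(\LL)$. So Proposition \ref{formula}(3) applies. Each group $\Ad C_P(x)$ that occurs there is admissible and contains $\Ad(N)$. By Proposition \ref{even} all the summands are even, and therefore so is $r(P)$.
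\end{proof}

\section{Further comments}

Parity enters the proof of Theorem \ref{main} only for abelian Lie algebras and for forms of $\sli_2$. For every other simple Lie algebra, the bound $\rho(H)\ge24$ holds for all admissible groups, maximal or not. This is why we do not need to locate a minimal example. The longer route of \cite{JT} does locate one, and so it gives structural information that is not recovered here.

Both proofs of Theorem A depend on a compactness argument, and neither gives an explicit bound for the order of a 2-group with an odd number $r\le23$ of real classes. It would be interesting to find such a bound.

\end{document}
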